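# A Bernstein theorem and partial regularity for Willmore graphs in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every entire Willmore graph in $\mathbb R^4$ with bounded gradient is a hyperplane. Neither smallness of the gradient nor a bound on the energy is assumed. The theorem follows from an interior curvature estimate that depends only on the Lipschitz constant. In every dimension $n\ge3$ we also prove an $\varepsilon$-regularity theorem for Lipschitz Willmore graphs, assuming that the scaled energy is small on a single ball. In particular, Lipschitz weak solutions of class $W^{3,2}$ are smooth outside a closed set of zero $(n-4)$-dimensional Hausdorff measure.

## 1. Introduction and main results

### 1.1. Background and motivation

Moser [16] proved that an entire minimal graph with bounded gradient is a hyperplane, in every dimension. Minimal hypersurfaces are the simplest critical points of the Willmore energy $\int_\Sigma H^2\,d\mu$. For a hypersurface $\Sigma^n\subset\mathbb R^{n+1}$ with shape operator $A$ and mean curvature $H=\operatorname{tr}A$, the Euler–Lagrange equation of this energy is
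$$
\Delta H+VH=0,\qquad V=|A|^2-\tfrac12H^2. \tag{1.1}
$$
If $\Sigma$ is the graph of $u$, then (1.1) is a quasilinear equation of fourth order for $u$. Moser's proof, which applies the Harnack inequality to the derivatives of $u$, does not extend to it.

For $n=2$ the energy is scale invariant and much is known. The $\varepsilon$-regularity theory is due to Kuwert and Schätzle [12] and Rivière [17]. Chen and Lamm [6] showed that an entire Willmore graph with $A\in L^2$ is a plane, and Luo and Sun [15] weakened the hypothesis to $H\in L^2$. Chen and Li [7] treated radial graphs. Very recently the Bernstein theorem in $\mathbb R^3$ was proved for graphs of bounded slope in [19], and without any restriction in [20].

In higher dimensions, regularity theory has concentrated on scale invariant replacements for the Willmore energy; see [13, 14]. The gradient flow of $\int H^2$ itself is studied in [9]. For $n\ge3$ this energy is supercritical, and the tools of the surface case, conformal invariance and the Gauss–Bonnet formula, are lost. For harmonic and biharmonic maps, supercriticality is overcome by a monotonicity formula, which turns small energy on one ball into a small Morrey norm [2, 4]. We know of no such formula for (1.1) in the literature. This leads to the following problem.

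**Problem 1.1.** *Let $n\ge3$.*

*(a) Is every entire Willmore graph over $\mathbb R^n$ with bounded gradient a hyperplane?*

*(b) Does smallness of $r^{2-n}\int_{B_r}H^2$ on one ball imply a curvature bound for Lipschitz Willmore graphs?*

We answer (a) for $n=3$, and (b) for all $n$.

### 1.2. Main results

Throughout the paper $\Lambda>0$ is arbitrary. A *solution* is a function $u$ with $|Du|\le\Lambda$ whose graph satisfies (1.1).

**Theorem 1.2.** *Let $u$ be a smooth solution in $B_r\subset\mathbb R^3$. Then*
$$|D^2u(0)|\le C(\Lambda)/r .$$
*In particular, every smooth entire Willmore graph in $\mathbb R^4$ with bounded gradient is a hyperplane.*

The cones $u=\kappa|x|$ solve (1.1) in $\mathbb R^3\setminus\{0\}$ for every $\kappa$. Hence the rate $1/r$ is optimal, and isolated singularities are not removable in general. Applied to functions of two variables, Theorem 1.2 recovers the bounded slope theorem of [19].

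By a *weak solution* we mean a function $u\in W^{3,2}_{\rm loc}$ with $|Du|\le \Lambda$ that satisfies (1.1) in distributions. This makes sense because $D^2u\in L^4_{\rm loc}$, by the Gagliardo–Nirenberg inequality.

**Theorem 1.3.** *Let $n\ge3$. There exist $\varepsilon_0,C>0$, depending only on $n$ and $\Lambda$, with the following property. If $u$ is a weak solution in $B_r\subset\mathbb R^n$ and*
$$r^{2-n}\int_{B_r}H^2\,dx\le\varepsilon_0,$$
*then $u$ is smooth in $B_{r/2}$ and $|D^2u|\le C/r$ there.*

**Corollary 1.4.** *Let $n\ge3$.*

*(1) A weak solution is smooth outside a relatively closed set $S$. This set is empty if $n\le4$, and $\mathcal H^{n-4}(S)=0$ if $n\ge5$.*

*(2) An entire weak solution with $\liminf_{R\to\infty}R^{2-n}\int_{B_R}H^2\,dx<\varepsilon_0$ is affine.*

For $n\ge4$ we do not settle Problem 1.1(a) without the energy condition in (2). We also do not treat unbounded gradients, or weak solutions that are only in $W^{2,2}$.

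### 1.3. Strategy of the proof

Both proofs use the map
$$c=X-\frac2H N,$$
where $X$ is the position vector and $N$ the unit normal. For surfaces, $c$ is the center of the mean curvature sphere, familiar from the conformal Gauss map [3]. In every dimension it satisfies $\operatorname{div}(H^2\nabla c)=0$ where $H\ne0$.

To prove Theorem 1.2 we count the points at which curvature concentrates. If $H>0$, the planar projections of $c$ produce positive semidefinite tensors with controlled divergence. Each concentration point contributes a definite amount to the integral of their determinants, and Serre's inequality [18] bounds that integral. If $H$ changes sign, we count instead with a measure carried by the nodal set of $H$. This set is also central in [19, 20]. In both cases the count bounds the scaled energy, and a flux computation at infinity gives a contradiction.

To prove Theorem 1.3 we test the dilation identity with a truncation of $\langle X,N\rangle/H$. This gives a monotonicity formula whose error is small on balls where the graph is flat. A biharmonic approximation shows that the errors are summable over scales, and a Morrey estimate follows. Smoothness is then reached by a finite integrability iteration of the type used by Guo, Wang and Xiang [10].

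We write $A\lesssim B$ if $A\le CB$ with $C=C(n,\Lambda)$. The symbols $\nabla$, $\Delta$ and $\operatorname{div}$ refer to the graph, while $D$ and $\operatorname{div}_x$ are Euclidean. All balls lie in $\mathbb R^n$. Since $|Du|\le\Lambda$, we have $d\mu\approx dx$, $|\nabla f|\approx|Df|$ and $|A|\approx|D^2u|$.

## 2. Preliminaries

### 2.1. Conservation laws

Put
$$X=(x,u),\qquad \nu=(1+|Du|^2)^{-1/2},\qquad N=\nu(-Du,1),\qquad A=dN .$$
Then
$$H=-\operatorname{div}_x(\nu Du),\qquad \Delta X=-HN,\qquad \Delta N=\nabla H-|A|^2N .$$
For a solution of (1.1), these identities show that $Y=HX-2N$ satisfies $\Delta Y+VY=0$. Hence the vector fields
$$
j_i=H\nabla Y_i-Y_i\nabla H=H^2\nabla X_i-2H\nabla N_i+2N_i\nabla H,\qquad 1\le i\le n+1, \tag{2.1}
$$
are divergence free. For $n=2$ this is the conservation law of [17]. Where $H\neq0$ we have $j_i=H^2\nabla c_i$.

Set $w=H/\nu$. The equation $\operatorname{div}j_{n+1}=0$ takes the form found by Deckelnick and Dziuk [8]:
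$$
\operatorname{div}_x(aDw+w^2b)=0,\qquad a=\nu(I-\nu^2Du\otimes Du),\quad b=\tfrac12\nu^3Du. \tag{2.2}
$$
The matrix $a$ is uniformly elliptic and $|Da|\lesssim|D^2u|$.

These computations remain valid for weak solutions, since then $H\in W^{1,2}_{\rm loc}\cap L^4_{\rm loc}$ and $N\in W^{2,2}_{\rm loc}\cap L^\infty$. Moreover $j_i\in L^2_{\rm loc}$, so compactly supported $W^{1,2}$ test functions are admissible.

### 2.2. Elliptic estimates

Differentiating the formula for $H$ gives $\operatorname{div}_x(aD\partial_ku)=-\partial_kH$. Test this with $(\partial_ku-p_k)\varphi^2$. For $p\in\mathbb R^n$ and compactly supported $\varphi\in W^{1,2}\cap L^\infty$ we obtain
$$
\int|D^2u|^2\varphi^2\lesssim\int H^2\varphi^2+\int|Du-p|^2|D\varphi|^2. \tag{2.3}
$$

**Lemma 2.1.** *A weak solution with $|D^2u|\le K$ in $B_2$ is smooth, and $|D^ku|\le C(n,\Lambda,K,k)$ in $B_1$ for all $k\ge2$.*

*Proof.* The coefficients of (2.2) are Lipschitz and $w$ is bounded. So $w\in W^{1,p}_{\rm loc}$ for all finite $p$, and $H$ is Hölder continuous. Now apply Schauder estimates alternately to $a_{ij}\partial_{ij}u=-H$ and to (2.2). ∎

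We call a smooth entire solution *normalized* if
$$u(0)=0,\qquad |D^2u|\le2,\qquad |D^2u(0)|=1 .$$
By Moser's theorem, a normalized solution has $H\not\equiv0$.

**Lemma 2.2.** *Let $u$ be a smooth solution near $\overline{B_r(x)}$ with $|D^2u(x)|>K/r$. There is a ball $B_{K\rho/2}(y)\subset B_r(x)$ such that $\tilde u=\rho^{-1}(u(y+\rho\,\cdot)-u(y))$ satisfies $|D^2\tilde u|\le2$ in $B_{K/2}$ and $|D^2\tilde u(0)|=1$. Any sequence of such functions with $K\to\infty$ has a subsequence converging in $C^\infty_{\rm loc}$ to a normalized solution.*

*Proof.* This is the usual point selection argument. Let $y$ maximize $(r-|y-x|)|D^2u(y)|$ and put $\rho=|D^2u(y)|^{-1}$. Then $r-|y-x|\ge K\rho$, and maximality gives the first assertion. The second follows from Lemma 2.1. ∎

### 2.3. Compensated integrability

**Proposition 2.3** (Serre [18]). *Let $T$ be a compactly supported finite measure on $\mathbb R^2$ with values in the positive semidefinite symmetric $2\times2$ matrices. Suppose that its row-wise divergence is a finite measure. Then the density $T_{\rm ac}$ of its absolutely continuous part satisfies*
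$$\int_{\mathbb R^2}\det T_{\rm ac}\le C\|\operatorname{Div}T\|^2,$$
*where $\|\cdot\|$ is the total variation and $C$ is an absolute constant.*

For smooth $T$ this is the two-dimensional case of the inequality in [18]. The version for measures follows by mollification and Fatou's lemma.

## 3. Curvature estimate in dimension three

In this section $n=3$ and we prove Theorem 1.2. By Lemma 2.2, it suffices to show that there is no normalized solution.

For a normalized solution put
$$\Theta(r)=\frac1r\int_{B_r}H^2\,dx .$$
Since $\Theta(r)\lesssim r^2$, iteration gives the implication
$$
\Theta(r)\le\tfrac1{100}\Theta(6r)+C\ \text{ for all }r>0\quad\Longrightarrow\quad\sup_r\Theta(r)<\infty. \tag{3.1}
$$

Let $\mathcal M$ be a nonnegative function of bounded open sets. We call it *superadditive* if $\sum_i\mathcal M(U_i)\le\mathcal M(U)$ for every finite disjoint family of subsets $U_i\subset U$.

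**Lemma 3.1.** *Let $u$ be normalized and $\mathcal M$ superadditive. Suppose there are $K,\delta>0$, depending only on $\Lambda$, such that*
$$
|D^2u(x)|>K/r\quad\Longrightarrow\quad\mathcal M(B_r(x))\ge\delta. \tag{3.2}
$$

*(1) For $\lambda\ge K$ and $r>0$,*
$$\frac1r\int_{B_r\cap\{|D^2u|>\lambda/r\}}H^2\lesssim\frac{\mathcal M(B_{2r})}{\lambda}.$$

*(2) Suppose $\sup_R\mathcal M(B_R)<\infty$. Then $|x||D^2u(x)|$ is bounded. Moreover, there are $R_k\to\infty$ such that $u_k=u(R_k\,\cdot)/R_k$ converges in $C^\infty_{\rm loc}(\mathbb R^3\setminus\{0\})$ to a solution $u_\infty$, and $\mathcal M(R_kU)\to0$ for every open $U\Subset\mathbb R^3\setminus\{0\}$.*

*Proof.* Let $t\ge K$. Choose a maximal disjoint family of balls of radius $Kr/t$ centered in $B_r\cap\{|D^2u|>t/r\}$. By (3.2) it has at most $\mathcal M(B_{2r})/\delta$ members. Hence
$$|B_r\cap\{|D^2u|>t/r\}|\lesssim r^3t^{-3}\mathcal M(B_{2r}).$$
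Integration in $t$ gives (1).

If $U$ is disjoint from $B_R$, then $\mathcal M(U)\le\sup_s\mathcal M(B_s)-\mathcal M(B_R)$. Under the hypothesis of (2), this tends to zero as $R\to\infty$. So (3.2) with $r=|x|/2$ gives $|D^2u(x)|\le2K/|x|$ for large $|x|$. The convergence follows from Lemma 2.1. ∎

### 3.1. Case 1: positive mean curvature

Let $u$ be a smooth solution with $H>0$. For $1\le i<j\le4$ put $f=(c_i,c_j)$. For a bounded, compactly supported function $\varphi\ge0$, define a matrix valued measure on $\mathbb R^2$ as a push-forward:
$$T^{ij}_\varphi=f_\#\Big(\varphi H^2\big(\langle\nabla f_k,\nabla f_l\rangle\big)_{k,l=1,2}\;d\mu\Big).$$
It is positive semidefinite. Set
$$\mathcal D(U)=\sum_{i<j}\int_{\mathbb R^2}\det\big(T^{ij}_{\mathbf 1_U}\big)_{\rm ac}.$$

This function is superadditive, because $\det(S+T)\ge\det S+\det T$ for positive semidefinite matrices. It is invariant under translations of the graph. It is also invariant under dilations, because replacing $X$ by $X/\rho$ changes the density $T(y)$ into $\rho T(\rho y)$. This last property uses $n=3$.

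We will use the following stability property.

> **(S)** Suppose $u_k\to u$ smoothly near a point at which $H>0$ and $\operatorname{rank}dc\ge2$. Then $\liminf_k\mathcal D(u_k;U)>0$ for every neighborhood $U$ of that point.

Indeed, one of the maps $f$ is a submersion near the point. By the implicit function theorem and the coarea formula, the density of the corresponding tensor is bounded below by a positive multiple of the identity on a small disc. The disc and the bound persist under small $C^1$ perturbations of $f$.

**Lemma 3.2.** *There is $\gamma=\gamma(\Lambda)\in(0,\frac12]$ such that every normalized solution with $H>0$ satisfies, for all $r>0$,*
$$
\int_{B_r}H^{1+\gamma}\lesssim r^{2-\gamma}, \tag{3.3}
$$
$$
\mathcal D(B_r)\lesssim\Theta(3r)\big(1+\Theta(3r)\big). \tag{3.4}
$$

*Proof.* The proof does not use the normalization, so we rescale to $r=1$. Let $\varphi$ be a cutoff function for $B_1$ in $B_2$. Put $k=1+H$ and
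$$I=\int k^{1+\gamma}\varphi^2d\mu,\qquad I'=\int k^{\gamma-3}|\nabla H|^2\varphi^2d\mu .$$
Test (1.1) with $k^{\gamma-2}\varphi^2$ and use $-V\le H^2/2$. For $\gamma\le\frac12$ this gives $I'\le I/2+C$. Next, test $\Delta u=-\nu H$ with $k^\gamma\varphi^2$. Since $|\nabla u|\le1$,
$$\int\nu Hk^\gamma\varphi^2d\mu\le\gamma\sqrt{II'}+C\sqrt I .$$
The left side is at least $(1+\Lambda^2)^{-1/2}(I-C\sqrt I)$. For small $\gamma$ we conclude that $I\lesssim1$, which proves (3.3).

Now test (1.1) with $\chi^2/H$, where $\chi$ is a cutoff function for $B_2$ in $B_3$. Together with (2.3), this gives
$$\int_{B_2}\big(|\nabla\log H|^2+|A|^2\big)\lesssim1+\Theta(3).$$
Let $T=T^{ij}_\varphi$ and $\psi\in C_c^\infty(\mathbb R^2)$. Since $H^2\nabla f_k$ is divergence free,
$$\sum_l\int\partial_l\psi\,dT_{kl}=\int\varphi H^2\langle\nabla f_k,\nabla(\psi\circ f)\rangle d\mu=-\int(\psi\circ f)H^2\langle\nabla f_k,\nabla\varphi\rangle d\mu .$$
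By (2.1) it follows that
$$\|\operatorname{Div}T\|\lesssim\int_{B_2}H\big(|A|+|\nabla\log H|\big)\lesssim\Theta(3)^{1/2}(1+\Theta(3))^{1/2}.$$
Proposition 2.3 now yields (3.4). ∎

**Lemma 3.3.** *Let $u$ be a smooth solution in $\Omega\subset\mathbb R^3$ with $H>0$ and $\operatorname{rank}dc\le1$ everywhere.*

*(1) $\Omega\ne\mathbb R^3$.*

*(2) If $\Omega=\mathbb R^3\setminus\{0\}$ and $H|X|$ is bounded, then some $j_i$ has nonzero flux through $\{|x|=1\}$.*

*Proof.* The tangential part of $dc$ is the symmetric endomorphism $I-2A/H$. It has trace $1$ and rank at most $1$. So the principal curvatures are $0,H/2,H/2$, and $V=0$. Therefore $H$ and $Y$ are harmonic on the graph. In the coordinates $x$, harmonicity is a uniformly elliptic equation in divergence form.

If $\Omega=\mathbb R^3$, the Harnack inequality shows that $H$ is a positive constant. This is impossible, since the divergence theorem gives $\int_{B_R}H\,dx\le4\pi R^2$.

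In case (2), $Y$ is bounded. Its singularity at the origin is thus removable, and $Y$ is constant by the Liouville theorem. The constant is not zero, because $dc\neq0$. Hence $j_i=-Y_i\nabla H$, with $Y_i\ne0$ for some $i$.

Let $t>0$ be a regular value of $H$ smaller than $\min_{|x|=1}H$. The set $\{|x|>1,\ H>t\}$ is bounded, since $H\to0$ at infinity. By the divergence theorem, the flux of $\nabla H$ through $\{|x|=1\}$ equals
$$-\int_{\{|x|>1,\,H=t\}}|\nabla H|<0 .\qquad∎$$

**Proposition 3.4.** *There is no normalized solution with $H>0$.*

*Proof.* We first show that $\mathcal D$ satisfies (3.2), with the same constants for all smooth solutions with $H>0$. Otherwise Lemma 2.2 gives solutions $u_k$ with positive mean curvature and $\mathcal D(u_k;B_k)\to0$ that converge to a normalized solution. The limit has $H>0$ by the strong maximum principle. By Lemma 3.3(1) it has a point where $\operatorname{rank}dc\ge2$. This contradicts (S).

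Now let $u$ be normalized with $H>0$. We use (3.3) on the set $\{|D^2u|\le\lambda/r\}$, and Lemma 3.1(1) with (3.4) on its complement:
$$\Theta(r)\lesssim\lambda^{1-\gamma}+\frac{(1+\Theta(6r))^2}{\lambda},\qquad\lambda\ge K .$$
Take $\lambda=L(1+\Theta(6r))$ with $L$ large. Young's inequality and (3.1) show that $\Theta$ is bounded. By (3.4), $\mathcal D(B_R)$ is bounded too.

Let $u_k\to u_\infty$ be given by Lemma 3.1(2). Since $|D^2u(0)|=1$, we have $\mathcal D(B_R)\ge\delta$ for $R>K$. So (3.4) gives $\liminf_{R\to\infty}\Theta(R)>0$. The functions $H_k^2$ are dominated by a multiple of $|x|^{-2}$, which is locally integrable. Hence $H_\infty\not\equiv0$, and the strong maximum principle gives $H_\infty>0$ in $\mathbb R^3\setminus\{0\}$.

We have $\mathcal D(u_k;U)\to0$ for $U\Subset\mathbb R^3\setminus\{0\}$. By (S), $\operatorname{rank}dc_\infty\le1$. Also $H_\infty|X_\infty|$ is bounded. On the other hand, each $u_k$ is smooth across the origin, so its fluxes through $\{|x|=1\}$ vanish. The same then holds for $u_\infty$, contradicting Lemma 3.3(2). ∎

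### 3.2. Case 2: mean curvature of arbitrary sign

For a smooth solution define the distribution $m=\operatorname{div}_x(aD|w|+w|w|b)$. Explicitly,
$$
m(\varphi)=\int\Big(|w|\operatorname{div}_x(aD\varphi)-w|w|\,b\cdot D\varphi\Big)dx. \tag{3.5}
$$

**Lemma 3.5.** *The distribution $m$ is a nonnegative measure. It is invariant under dilations of the graph and depends weakly continuously on $u\in C^2_{\rm loc}$. If $m$ vanishes on a connected open set, then $H$ is positive, negative or identically zero there. For a normalized solution, $m(B_{2r})\lesssim1+\Theta(6r)$.*

*Proof.* Nonnegativity is a form of Kato's inequality. With $g(t)=\sqrt{t^2+\tau^2}$, equation (2.2) gives
$$\operatorname{div}_x\big(g'(w)(aDw+w^2b)\big)\ge g''(w)w^2\,b\cdot Dw .$$
Since $t^2g''(t)\le\tau$, we obtain $m\ge0$ on letting $\tau\to0$.

Invariance and continuity follow from (3.5), and the last bound follows from (3.5) and (2.3). If $m=0$, then $|w|$ is a nonnegative weak solution of the linear equation $\operatorname{div}_x(aDf+f\,wb)=0$. By the Harnack inequality it vanishes everywhere or nowhere. ∎

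*Proof of Theorem 1.2.* The measure $m$ satisfies (3.2), with the same constants for all smooth solutions. Otherwise Lemmas 2.2 and 3.5 give a normalized solution with $m=0$. After replacing $u$ by $-u$ if necessary, it has $H>0$. This contradicts Proposition 3.4.

Suppose that a normalized solution $u$ exists. Lemmas 3.1(1) and 3.5 give
$$\Theta(r)\lesssim\lambda^2+\frac{1+\Theta(6r)}\lambda,\qquad\lambda\ge K .$$
Fix $\lambda$ large. By (3.1), $\Theta$ is bounded. Together with (3.2) at $x=0$, this gives
$$\delta\le m(\mathbb R^3)<\infty .$$

Let $u_k\to u_\infty$ be given by Lemma 3.1(2). The measure $m_\infty$ vanishes on $\mathbb R^3\setminus\{0\}$. So $|w_\infty|=s\,w_\infty$ there, for a fixed sign $s$. Choose $\varphi\in C_c^\infty(B_2)$ with $\varphi=1$ on $B_1$. The integrand in (3.5) is then supported in an annulus, on which the convergence is smooth. Therefore
$$m(\mathbb R^3)=\lim_km_k(\varphi)=s\lim_k\int\Big(w_k\operatorname{div}_x(a_kD\varphi)-w_k^2\,b_k\cdot D\varphi\Big)dx .$$
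Each integral on the right vanishes by (2.2), which is a contradiction.

Thus no normalized solution exists, and the estimate follows from Lemma 2.2. For an entire solution, apply the estimate at every point and let $r\to\infty$. ∎

## 4. Morrey estimate and partial regularity

In this section $n\ge3$ and $u$ is a weak solution. Let $\ell_{x,r}$ be the $L^2(B_r(x))$ projection of $u$ onto the affine functions, so that $|D\ell_{x,r}|\lesssim1$. Define
$$E(x,r)=r^{2-n}\int_{B_r(x)}|D^2u|^2,$$
$$h(x,r)=r^{-1}\|u-\ell_{x,r}\|_{L^\infty(B_r(x))},\qquad q(x,r)=r^{-1-n/2}\|u-\ell_{x,r}\|_{L^2(B_r(x))}.$$
The Poincaré inequality and the Lipschitz bound give
$$
q\lesssim E^{1/2},\qquad q\lesssim h\lesssim q^{2/(n+2)}\lesssim E^\beta,\qquad\beta=\tfrac1{n+2}. \tag{4.1}
$$

### 4.1. An almost monotonicity formula

Put $\sigma=\langle X,N\rangle$ and $\xi=\sigma\nabla H-H\nabla\sigma$. By (2.1), the field
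$$J=\sum_iX_ij_i=H^2X^\top+2\xi$$
satisfies
$$\operatorname{div}J=\sum_i\langle j_i,\nabla X_i\rangle=(n-2)H^2 .$$

Fix a smooth nonincreasing function $\psi$ with $\psi=1$ on $[0,\frac14]$ and $\psi=0$ on $[1,\infty)$. Set
$$\Phi(r)=r^{2-n}\int H^2\psi(|X|^2/r^2)\,d\mu,\qquad\eta=-2\psi'(|X|^2)\ge0 .$$
Testing the identity for $J$ with $\psi(|X|^2)$ gives
$$
\Phi'(1)=\int\eta\big(H^2\sigma^2-2\langle X^\top,\xi\rangle\big)d\mu. \tag{4.2}
$$

**Lemma 4.1.** *Suppose that, for some $\varepsilon>0$, $\kappa\in(0,1]$ and $|p|\lesssim1$,*
$$\int_{B_4}|D^2u|^2\le\varepsilon,\qquad\int_{B_4}\big(|Du-p|^2+\sigma^2\big)\le\kappa^2\varepsilon .$$
*Then $\Phi'(1)\ge-C\kappa^{1/3}\varepsilon$.*

*Proof.* *Step 1: estimates where $H$ is not large.* For $t\ge1$ let $w_t=\max(-t,\min(w,t))$. Test (2.2) with $w_t\varphi^2$, where $\varphi$ is a cutoff function. In the term containing $w_tDw\cdot aD\varphi^2$, write $w_tDw=D\Psi(w)$ with $0\le\Psi(w)\le\min(w^2,t|w|)$, and integrate by parts. For $\rho\le7/2$ this yields
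$$
\int_{B_\rho\cap\{|w|<t\}}|Dw|^2\lesssim t\varepsilon+\int_{B_{\rho+1/2}\cap\{|w|<t\}}w^4\lesssim t^2\varepsilon. \tag{4.3}
$$
Divide the first inequality by $t^2$ and sum over $t=2^k$, $k\ge0$:
$$
\int_{B_1}\frac{|Dw|^2}{1+w^2}\lesssim\varepsilon. \tag{4.4}
$$
Next, write $H=-\operatorname{div}_x\big(\nu Du-p/\sqrt{1+|p|^2}\big)$ and test with $w_t\varphi$. By (4.3),
$$
\int_{B_3\cap\{|w|<t\}}w^2\lesssim t\kappa\varepsilon. \tag{4.5}
$$

Now choose
$$\lambda=\kappa^{-1/3},\qquad t=2\lambda\sqrt{1+\Lambda^2},\qquad L=B_1\cap\{|H|<\lambda\}.$$
The right side of (4.5) is then at most $C\varepsilon/\lambda^2$. Inserting this in (4.3) gives
$$\int_{B_2\cap\{|w|<t\}}|Dw|^2\lesssim\lambda\varepsilon .$$
Let $g$ equal $1$ on $[-t/2,t/2]$ and $0$ outside $(-t,t)$, with $|g'|\le2/t$. Apply (2.3) to the product of $g(w)$ and a cutoff function for $B_1$ in $B_2$. Using also $DH=\nu Dw+wD\nu$, we find
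$$
\int_L|A|^2\lesssim\frac\varepsilon\lambda,\qquad\int_L|\nabla H|^2\lesssim\lambda\varepsilon. \tag{4.6}
$$

*Step 2: the sign where $H$ is large.* Put $G=H/\max(H^2,\lambda^2)$ and $F=\sigma G$. On $\{|H|\ge\lambda\}$ we have $\nabla F=-\xi/H^2$ almost everywhere, and hence
$$\langle X^\top,\xi\rangle=-\langle J,\nabla F\rangle-\frac{2|\xi|^2}{H^2}\le-\langle J,\nabla F\rangle .$$
On $L$ we have $\nabla F=\lambda^{-2}(\sigma\nabla H+H\nabla\sigma)$, so $\langle\xi,\nabla F\rangle\le\lambda^{-2}\sigma^2|\nabla H|^2$. On the support of $\eta$ we have $|X|\le1$ and $|\nabla\sigma|\le|A|$. Therefore, on that support,
$$\langle X^\top,\xi\rangle\le-\langle J,\nabla F\rangle+C\,\mathbf 1_L\big(|A|^2+|\sigma||\nabla H|+\lambda^{-2}|\nabla H|^2\big).$$

By (4.6), the last term has integral at most $C(\lambda^{-1}+\kappa\sqrt\lambda)\varepsilon$. For the first term, (4.4) gives $\int_{B_1}|G\nabla H|^2\lesssim\varepsilon$, and so
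$$
\begin{aligned}
-\int\eta\langle J,\nabla F\rangle d\mu&=\int F\big((n-2)\eta H^2+\langle J,\nabla\eta\rangle\big)d\mu\\
&\lesssim\int_{B_1}|\sigma|\big(|A|+|G\nabla H|\big)\lesssim\kappa\varepsilon .
\end{aligned}
$$
The lemma now follows from (4.2). ∎

### 4.2. Decay of flatness

**Lemma 4.2.** *Suppose $E(0,1)\le\varepsilon$ with $\varepsilon$ sufficiently small. Write $h=h(0,1)$ and $q=q(0,1)$. For $0<\theta,s\le1/16$,*
$$
h(0,\theta)\lesssim\theta h+\theta^{-1}s^{-n-4}h\sqrt\varepsilon+\theta^{-1}s\sup_{y\in B_\theta}h(y,s), \tag{4.7}
$$
$$
q(0,\theta)\lesssim\theta q+\theta^{-1}s^{-n-4}h\sqrt\varepsilon+\theta^{-1-n/2}s^2\sqrt\varepsilon. \tag{4.8}
$$

*Proof.* Let $\ell=\ell_{0,1}$ and $U=u-\ell$, so that $\|U\|_{W^{2,2}(B_1)}\lesssim\sqrt\varepsilon$. Integrating by parts in $\int\chi^4|DU|^4$, with a cutoff function $\chi$, gives
$$
\Big(\int_{B_{3/4}}|DU|^4\Big)^{1/2}\lesssim h\sqrt\varepsilon. \tag{4.9}
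$$
Let $\Delta_\ell$ be the Laplacian of the hyperplane $P=\operatorname{graph}\ell$, written in the coordinates $x$. We claim that
$$
\Big|\int U\Delta_\ell^2\varphi\,dx\Big|\lesssim h\sqrt\varepsilon\,\|\varphi\|_{C^4},\qquad\varphi\in C_c^\infty(B_{1/2}). \tag{4.10}
$$

Let $Z$ be a smooth vector field on $\mathbb R^{n+1}$ such that $Z\circ X$ has compact support. Test $\operatorname{div}j_i=0$ with $Z_i$, sum over $i$, and integrate the term containing $\nabla H$ by parts. The result is
$$
2\int H\langle N,\operatorname{tr}_\Sigma D^2Z\rangle d\mu=\int\Big(H^2\big(\operatorname{tr}_\Sigma DZ+2\langle N,DZ\,N\rangle\big)-4H\langle A,DZ\rangle\Big)d\mu. \tag{4.11}
$$
The right side involves only the symmetric part of $DZ$.

Take orthonormal coordinates $(y,z)$ with $P=\{z=0\}$, and regard $\varphi$ as a function on $P$. We use the bending displacement of classical plate theory,
$$Z(y,z)=\big(-zD_y\varphi(y),\ \varphi(y)\big).$$
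On the graph of $u$ we have $z=U/\sqrt{1+|D\ell|^2}$, and the orthogonal projection of $X(x)$ to $P$ lies over $x+UD\ell/(1+|D\ell|^2)$. Since $h$ is small by (4.1), $Z\circ X$ is supported in $B_{3/4}$.

Normalize $\|\varphi\|_{C^4}=1$. The symmetric part of $DZ$ is $O(|U|)$. Since $|N_y|\lesssim|DU|$, we also have
$$\langle N,\operatorname{tr}_\Sigma D^2Z\rangle=N_z\Delta_y\varphi+O\big(|U|+|DU|^2\big).$$
Moreover $HN_z=-\Delta z$, so
$$\int HN_z\Delta_y\varphi\,d\mu=\int\langle\nabla z,\nabla\Delta_y\varphi\rangle d\mu=-\int U\Delta_\ell^2\varphi\,dx+O\Big(\int_{B_{3/4}}|DU|^2+U^2\Big).$$
By (4.11), the left side of (4.10) is therefore at most
$$C\int_{B_{3/4}}\big(|U||A|^2+|H||U|+|H||DU|^2+|DU|^2+U^2\big).$$
Together with (4.9), this proves (4.10).

Let $\Gamma$ be the fundamental solution of $\Delta_\ell^2$, and let $\chi$ be a cutoff function for $B_{1/4}$ in $B_{1/2}$. Put
$$U_2=\Gamma*(\chi\Delta_\ell^2U),\qquad U_1=U-U_2 .$$
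By (4.10), $|\langle U_2,\varphi\rangle|\lesssim h\sqrt\varepsilon\|\varphi\|_{C^4}$ for $\varphi\in C_c^\infty(B_1)$. Since $\Delta_\ell^2U_1=0$ in $B_{1/4}$, interior estimates give $\|U_1\|_{C^2(B_{1/8})}\lesssim q+h\sqrt\varepsilon$.

Denote radial mollification at scale $s$ by a superscript, and write
$$U=U_1^s+U_2^s+(U-U^s)\quad\text{in }B_\theta .$$
The first term differs from an affine function by at most $C\theta^2(q+h\sqrt\varepsilon)$. The second is bounded by $Cs^{-n-4}h\sqrt\varepsilon$. The third satisfies
$$|U-U^s|(y)\le2s\,h(y,s),\qquad\|U-U^s\|_{L^2(B_\theta)}\lesssim s^2\sqrt\varepsilon .$$
The projection onto affine functions is bounded in both $L^\infty$ and $L^2$, so (4.7) and (4.8) follow. ∎

**Lemma 4.3.** *Let $\varepsilon$ be sufficiently small and $\rho>0$. Suppose $E(y,s)\le\varepsilon$ for all $B_s(y)\subset B_R(x)$ with $s\ge\rho$. Then*
$$h(x,r)\lesssim\varepsilon^\beta\big((r/R)^{1/2}+(\rho/r)^{1/2}\big),\qquad\rho\le r\le R .$$

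*Proof.* Put $d(y)=R-|y-x|$ and $W(y,r)=(r/d(y))^{1/2}+(\rho/r)^{1/2}$. Let $M$ be the supremum of $h(y,r)/W(y,r)$ over $\rho\le r\le d(y)$. It is finite because $h\lesssim1$.

Suppose first that $\rho/\theta\le r\le\theta d(y)$. Apply (4.7) on $B_{r/\theta}(y)$ with $s=\theta^2$. If $\varepsilon$ is small in terms of $\theta$, we get
$$h(y,r)\le C\theta\Big(h(y,r/\theta)+\sup_{y'\in B_r(y)}h(y',\theta r)\Big)\le2C\theta^{1/2}M\,W(y,r).$$
Fix $\theta$ with $2C\theta^{1/2}\le\frac12$. For all other pairs $(y,r)$ we have $W\ge\theta^{1/2}$, while $h\lesssim\varepsilon^\beta$ by (4.1). Hence $M\le M/2+C\varepsilon^\beta$. ∎

### 4.3. The Morrey estimate

**Proposition 4.4.** *If $\varepsilon$ is sufficiently small and $E(0,1)\le\varepsilon^2$, then $E(0,r)\le\varepsilon$ for all $r\le1/4$.*

*Proof.* *Step 1: choice of a ball.* For $|x|\le1/4$ let $\varrho(x)$ be the largest $r\in(0,1/4]$ with $E(x,r)\ge\varepsilon$. Put $\varrho(x)=0$ if there is no such $r$. The function $\varrho$ is upper semicontinuous, and $\varrho\le\varepsilon^{1/(n-2)}$.

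Suppose $\varrho(0)>0$. Let $x_0$ maximize $\varrho(x)^{1/2}-|x|$, and put $r_*=\varrho(x_0)$. Then $r_*>0$, $|x_0|\le1/8$, and
$$E(x_0,r_*)\ge\varepsilon,\qquad\varrho(y)\le2r_*+2|y-x_0|^2 .$$

*Step 2: flatness above the scale $r_*$.* Let $4r_*\le r\le1/16$, and put $\omega(r)=r+r_*/r$. Apply Lemma 4.3 with $R=r^{3/4}$ and $\rho=2r_*+2r^{3/2}$:
$$h(x_0,r)\lesssim\varepsilon^\beta\omega(r)^{1/8}.$$
Now use (4.8) on $B_r(x_0)$, with $s=h(x_0,r)^{1/(n+6)}/16$ and a small fixed $\theta$. For some $\alpha=\alpha(n)\in(0,\frac14)$ we obtain
$$q(x_0,\theta r)\le\theta^{1/2}q(x_0,r)+C\sqrt\varepsilon\,(\varepsilon\omega(r))^\alpha .$$
For $\theta/16\le r\le1/16$ we have $q(x_0,r)\lesssim\varepsilon$. Also $\omega(tr)\le\max(t,t^{-1})\,\omega(r)$. Iteration therefore gives
$$
q(x_0,r)\lesssim\sqrt\varepsilon\,(\varepsilon\omega(r))^\alpha,\qquad4r_*\le r\le1/16. \tag{4.12}
$$

Move the origin of $\mathbb R^{n+1}$ to the point $(x_0,z_0)$, where $z_0=\ell_{x_0,4r_*}(x_0)$. Summing (4.12) over dyadic scales between $4r_*$ and $r$ gives
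$$|\ell_{x_0,r}(x_0)-z_0|\lesssim r\sqrt\varepsilon\,(\varepsilon\omega(r))^\alpha .$$
With $U=u-\ell_{x_0,r}$ we have
$$\sigma=\nu\big(U-(x-x_0)\cdot DU+\ell_{x_0,r}(x_0)-z_0\big).$$
Interpolating between (4.12) and $E(x_0,r)\le\varepsilon$, we conclude that
$$
r^{-n}\int_{B_r(x_0)}\big(|DU|^2+r^{-2}\sigma^2\big)\lesssim\varepsilon\,(\varepsilon\omega(r))^\alpha. \tag{4.13}
$$

*Step 3: monotonicity.* By (4.13) and Lemma 4.1, applied after rescaling,
$$r\Phi'(r)\ge-C\varepsilon\,(\varepsilon\omega(r))^{\alpha/6},\qquad r_*\le r\le1/64 .$$
The integral $\int_{r_*}^{1}\omega(r)^{\alpha/6}\,dr/r$ is bounded independently of $r_*$, and $\Phi(1/64)\lesssim\varepsilon^2$. Hence
$$\Phi(r)\lesssim\varepsilon^{1+\alpha/6},\qquad r_*\le r\le1/64 .$$
On $B_{2r_*}(x_0)$ we have $|X|\lesssim r_*$. Taking $r=Cr_*$, we get
$$r_*^{2-n}\int_{B_{2r_*}(x_0)}H^2\lesssim\varepsilon^{1+\alpha/6}.$$
Now (2.3) and (4.13) give $E(x_0,r_*)\lesssim\varepsilon^{1+\alpha/6}$. For small $\varepsilon$ this contradicts Step 1. ∎

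### 4.4. Proofs of Theorem 1.3 and Corollary 1.4

*Proof of Theorem 1.3.* We may assume $r=1$. Fix a small $\varepsilon=\varepsilon(n,\Lambda)>0$.

We first pass from $H$ to $D^2u$. Consider solutions $u_k$ with $u_k(0)=0$ and $\int_{B_1}H_k^2\to0$. By (2.3), a subsequence converges in $W^{1,2}_{\rm loc}$ to a Lipschitz solution of the minimal surface equation. The limit satisfies $|D^2u|\lesssim1$ in $B_{3/4}$, by the De Giorgi and Schauder estimates. So (2.3) gives
$$\limsup_k\ \sup_{x\in B_{1/2}}E(u_k;x,\rho)\lesssim\rho^2\qquad\text{for small }\rho .$$
Consequently there are $\rho,\varepsilon_0>0$ such that the hypothesis of the theorem implies $E(x,2\rho)\le2^{2-n}\varepsilon^2$ for all $x\in B_{1/2}$.

Rescale $B_{2\rho}(x)$ to $B_2$. Proposition 4.4 gives
$$
E(y,s)\le\varepsilon,\qquad y\in B_1,\ s\le1/4. \tag{4.14}
$$
Letting the lower scale in Lemma 4.3 tend to zero, we find $h(y,s)\lesssim s^{1/2}$ for $y\in B_{3/4}$. By Campanato's theorem, $u\in C^{1,1/2}_{\rm loc}(B_{3/4})$.

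Next we raise the integrability of $H$ by a fixed factor at each step, as in [10]. The gain comes from the pointwise argument of Hedberg [11] and Adams [1]. Suppose $H\in L^p_{\rm loc}$ for some $p\ge4$. Since $a$ is continuous, Calderón–Zygmund theory gives $D^2u\in L^p_{\rm loc}$, and (2.2) gives $Dw\in L^{p/2}_{\rm loc}$. Thus $DH\in L^{p/2}_{\rm loc}$.

Compare $H$ with its mollification at a small scale $t$. Because $H$ is the divergence of a $C^{1/2}$ field, we have locally
$$|H|\le C\big(t\,M|DH|+t^{-1/2}\big),$$
where $M$ is the local maximal operator. Optimizing in $t$ gives $|H|\le C\big(1+(M|DH|)^{1/3}\big)$, so $H\in L^{3p/2}_{\rm loc}$.

We start from $p=4$ and reach $p>2n$ after finitely many steps. Then $H$ is Hölder continuous and $D^2u$ is locally bounded. By Lemma 2.1, $u$ is smooth in $B_{3/4}$.

Finally, suppose $|D^2u(0)|>16$. Lemma 2.2, with $K=4$ and $r=1/4$, and Lemma 2.1 then give a ball in $B_{1/4}$ on which $E\ge c(n,\Lambda)>0$. For small $\varepsilon$ this contradicts (4.14). Scaling back gives $|D^2u(x)|\le16/\rho$. ∎

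*Proof of Corollary 1.4.* Let $S$ be the set of points near which $u$ is not smooth. Theorem 1.3 and Hölder's inequality give
$$\liminf_{r\to0}r^{4-n}\int_{B_r(x)}H^4>0\qquad\text{for every }x\in S .$$
Since $H^4\in L^1_{\rm loc}$, this is impossible if $n\le4$. If $n\ge5$, it holds only on an $\mathcal H^{n-4}$-null set [5, Section 2.4]. This proves (1). For (2), apply Theorem 1.3 along a suitable sequence of radii tending to infinity. ∎
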